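\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{add}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\B{\mathscr{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\P{\mathcal{P}}
\def\I{\mathbb{I}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\two{\underline{2}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\id{\mathrm{id}}
\def\op{\mathrm{op}}
\def\gp{\mathrm{gp}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Cube}{Cube}
\DeclareMathOperator{\sd}{sd}

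\begin{document}
\title{Stable cubes over the Burnside category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Burnside category, Khovanov homotopy type, finite spectra,
semiadditive categories, group completion}
\subjclass[2020]{Primary 55P42, 57K18; Secondary 18N55, 19D23}

\begin{abstract}
Lawson, Lipshitz and Sarkar attach to a link a functor from a cube to the
Burnside category. It is well defined up to a combinatorial relation called
stable equivalence, and its realization is the Khovanov homotopy type. We prove
that two functors from cubes to the Burnside category are stably equivalent if
and only if their realizations are homotopy equivalent. Hence the Khovanov
functor and the Khovanov homotopy type are the same link invariant.

More is true. Every map between realizations comes from one pair of natural
transformations into a larger cube, and a single suspension is enough to find
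it. Inverting the quasi-isomorphisms between cubes gives the $\infty$-category of
connective finite spectra. These statements hold, with modules in place of
spectra, over every semiadditive $\infty$-category. The main step is an explicit
way of attaching a cell to a cube which uses new coordinates in place of signs.
\end{abstract}
\maketitle

\section{Introduction and main result}

The Khovanov complex of a link diagram is the total complex of a commutative cube
of free abelian groups \cite{Kh}. The edges of the cube are matrices with
non-negative entries, and all signs in the differential come from the cube
itself. This positivity is what lies behind the stable homotopy refinements of
Lipshitz--Sarkar \cite{LS} and Hu--Kriz--Kriz \cite{HKK}. As explained in
\cite{LLS2}, the cube lifts to a functor
$$F\colon \two^n=\{1\to 0\}^n\longrightarrow \B,$$
where $\B$ is the \emph{Burnside category} of finite sets, finite correspondences
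and bijections of correspondences. Every such functor has a realization $|F|$,
which is a finite spectrum.

In \cite{LLS1} Lawson, Lipshitz and Sarkar took the functor itself as the
invariant. They introduced the relation of \emph{stable equivalence}, generated
by inclusions of faces and by natural transformations that induce chain homotopy
equivalences, and proved that the class of the Khovanov functor depends only on
the link. They also proved that stably equivalent functors have homotopy
equivalent realizations. This leaves the problem of whether the converse holds,
and in particular whether the functor is a finer link invariant than the
spectrum. To our knowledge the problem has remained open.

Here we prove the converse.

The corresponding problem has been studied for framed flow categories. Lobb,
Orson and Sch\"utz \cite{LOS} give a calculus of moves and show that it is
complete for stable homotopy types of homological width at most three. Abouzaid
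and Blumberg \cite{AB} show that framed flow categories and flow bimodules model
spectra. Neither result applies to $\B$. Flow categories have points of both
signs, which can cancel, and their moduli spaces are arbitrary framed manifolds.
A correspondence has no negative, and $\B$ has no morphisms above dimension two.
The task is to produce all homotopies between realizations without leaving this
rigid and finite setting.

We work in the following generality. Let $\A$ be a small \emph{semiadditive}
$\infty$-category: it has a zero object, and its finite coproducts exist and are
also products. An \emph{$\A$-module} is a functor from $\A^{\op}$ to spectra that
preserves finite sums. The mapping spaces of $\A$ are $E_\infty$-monoids, and
their group completions, viewed as connective spectra, give a module
$$h(b)=\Map_\A(-,b)^{\gp}$$
for each $b\in\A$. Let $\M(\A)$ be the full subcategory of modules generated by
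the $h(b)$ under finite colimits. A module is \emph{finite} if some suspension of
it lies in $\M(\A)$.

A \emph{stable cube} $\Sigma^rF$ consists of a functor $F\colon\two^n\to\A$ and
an integer $r$. Its \emph{realization} $|\Sigma^rF|$ is the $r$-fold suspension
of the total cofiber of $h\circ F$. A natural transformation of cubes is a
\emph{quasi-isomorphism} if its realization is an equivalence. If
$\iota\colon\two^n\to\two^N$ is the inclusion of a face, we write $F_\iota$ for
the extension of $F$ by zero, and $|\iota|$ for the number of coordinates that
are constantly $1$ on the face. Taking iterated cofibers gives
$|F_\iota|\simeq\Sigma^{|\iota|}|F|$. Following \cite{LLS1}, \emph{stable
equivalence} is the equivalence relation generated by the quasi-isomorphisms and
by $\Sigma^rF\sim\Sigma^{r-|\iota|}F_\iota$.

Cubes that vanish at the terminal vertex can be collected in one
$\infty$-category. Let $\I$ be the poset of non-empty finite subsets of $\N$,
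with an arrow $u\to v$ when $u\supseteq v$. Let $\Cube(\A)$ be the
$\infty$-category of functors $F\colon\I\to\A$ that vanish at all but finitely
many $u$, and put
$$c(F)=\colim_{\I}\,h\circ F\ \in\M(\A).$$
The realization of the cube that corresponds to $F$ is $\Sigma c(F)$, see
Section~\ref{sec:posets}.

\begin{thm}\label{thm:main}
Let $\A$ be a small semiadditive $\infty$-category.
\begin{enumerate}
\item Every finite $\A$-module is equivalent to the realization of a stable cube.
\item Let $f\colon|\Sigma^rF|\to|\Sigma^sG|$ be a map of $\A$-modules, and put
$t=\min(r,s)-1$. Then there are a cube $H$, face inclusions $\iota$ and $\kappa$
with $|\iota|=r-t$ and $|\kappa|=s-t$, and natural transformations
$$F_\iota\xrightarrow{\ \alpha\ }H\xleftarrow{\ \beta\ }G_\kappa$$
such that $\beta$ is a quasi-isomorphism and
$|\Sigma^t\beta|\circ f\simeq|\Sigma^t\alpha|$. At each vertex, $\alpha$ and
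$\beta$ are inclusions of summands.
\item The functor $c\colon\Cube(\A)\to\M(\A)$ exhibits $\M(\A)$ as the
$\infty$-categorical localization of $\Cube(\A)$ at the quasi-isomorphisms.
\end{enumerate}
In particular, realization is a bijection from stable equivalence classes of
stable cubes to equivalence classes of finite $\A$-modules.
\end{thm}

\begin{add}\label{add}
For $\A=\B$ the modules are spectra, $\M(\B)$ is the $\infty$-category of
connective finite spectra, and realization and stable equivalence are those of
\cite{LLS1}. Hence two stable functors from cubes to the Burnside category are
stably equivalent if and only if their realizations are homotopy equivalent. In
each quantum grading, the Khovanov functors of two links are stably equivalent if
and only if their Khovanov homotopy types agree.
\end{add}

The identifications in the addendum are made in Example~\ref{ex:one}. As an
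illustration, the Khovanov homotopy type of an alternating link is a wedge of
Moore spectra \cite[Section 9]{LS}, so the stable equivalence class of its
Khovanov functor is determined by its Khovanov homology. Here are two purely
combinatorial consequences.

\begin{cor}
Every stable cube over $\B$ is stably equivalent to one whose values have at most
one element and whose correspondences are functions. There is an algorithm that
decides whether two stable cubes over $\B$ are stably equivalent.
\end{cor}

\begin{proof}
Let $K$ be a non-empty finite simplicial complex. In a slight variation on
\cite[Section 4]{LLS1}, let $F_K(v)$ be a point if the set of vertices $v$ is
empty or spans a simplex, and let it be empty otherwise. Then $|F_K|$ is the
cofiber of $\Sigma^\infty_+K\to\mathbb S$, which is $\Sigma\Sigma^\infty K$.
Every finite spectrum is a shift of one of these, so the first claim follows from
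the addendum. Given a stable cube, we can therefore find an equivalent
$\Sigma^rF_K$ by enumerating the finite chains of moves that start from it. After
suspending one of the two complexes to make the shifts equal, it remains to
decide whether two finite complexes are stably homotopy equivalent. An algorithm
for this is given in \cite{Si}.
\end{proof}

The theorem also covers the following categories of coefficients.

\begin{itemize}
\item For a group $\Gamma$, let $\B_\Gamma$ be the Burnside category of free
$\Gamma$-sets with finitely many orbits. Stable cubes over $\B_\Gamma$ are
classified by finite $\mathbb S[\Gamma]$-modules. The case $\Gamma=\Z/2$ is used
for odd and unified Khovanov homology in \cite{SSS}, and cyclic groups are used
for quantum annular homology in \cite{AKW}.
\item For a finite group $\Gamma$, modules over the category of correspondences
of all finite $\Gamma$-sets are spectral Mackey functors, and these are the
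genuine $\Gamma$-spectra \cite{GM,Ba}. So stable cubes of finite $\Gamma$-sets
and correspondences are classified by finite genuine $\Gamma$-spectra.
\item Let $\A$ be the category of $2$-vector spaces of \cite{KV}, with matrices
of complex vector spaces as morphisms and with the usual topology on their
isomorphisms. Its stable cubes are classified by finite modules over connective
complex $K$-theory.
\item For the category of matrices over $\N$, stable cubes are classified by
bounded complexes of finitely generated free abelian groups, up to chain homotopy
equivalence.
\end{itemize}

\subsection{The course of the proof of Theorem \ref{thm:main}}
The simplest case shows where the negatives come from. Let $H$ be the
one-dimensional cube given by the diagonal $a\to a\oplus a$, and let $F$ be the
cube $0\to a$. The two summands give two quasi-isomorphisms
$$(0\to a)\longrightarrow(a\to a\oplus a)\longleftarrow(0\to a).$$
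Their sum is null on realizations, so this pair represents the map $-1$ of
$h(a)$. To treat all maps, and all homotopies between them, we use the following
version of Waldhausen's approximation axiom \cite[Section 1.6]{W}.

\begin{defn}
A functor $T\colon\D\to\C$ has the \emph{approximation property} if for every
$X\in\D$ and every map $f\colon TX\to Z$ in $\C$ there are a map $i\colon X\to Y$
and an equivalence $e\colon TY\to Z$ with $e\circ Ti\simeq f$. We call $i$ a
\emph{lift} of $f$.
\end{defn}

The property is preserved by composition of functors. For a finite poset $P$ the
functor category $\A^P$ is again semiadditive, and $c^P$ factors as
\begin{equation}\label{eq:chain}
\Cube(\A)^P=\Cube(\A^P)\xrightarrow{\ \tilde c\ }\P(\A^P)
\xrightarrow{\ L\ }\M(\A^P)\xrightarrow{\ \rho\ }\M(\A)^P .
\end{equation}
Here $\P(-)$ is a category of finite presheaves of spaces, in which the sums of
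$\A$ have been forgotten. The functor $\tilde c$ takes the colimit in this
category, $L$ restores the sums and group completes, and $\rho$ separates the
variable $P$.
\begin{itemize}
\item The functor $\tilde c$ has the approximation property by
Proposition~\ref{prop:attach},
\item the functor $L$ has it by Proposition~\ref{prop:L}, and
\item the functor $\rho$ has it by Proposition~\ref{prop:rho}.
\end{itemize}
Hence $c^P$ has the approximation property for every finite poset $P$. By
Proposition~\ref{prop:attach}, the lifts can be chosen so that at each $u\in\I$
they either are equivalences or have source zero. Granting this, we deduce the
theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) For $Z\in\M(\A)$, a lift of $c(0)=0\to Z$ gives an $H$ with $c(H)\simeq Z$.
The finite modules are the shifts of such $Z$.

(2) Choose face inclusions with $|\iota|=r-t$ and $|\kappa|=s-t$. Both numbers
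are positive, so $F_\iota$ and $G_\kappa$ vanish at the terminal vertex and
define objects $F'$ and $G'$ of $\Cube(\A)$. Up to a shift, $f$ is a map
$c(F')\to c(G')$. Since $c$ preserves sums, we may lift
$$(f,\id)\colon c(F'\oplus G')\longrightarrow c(G')$$
to a map $(\alpha,\beta)\colon F'\oplus G'\to H$. The accompanying equivalence
$e$ satisfies $e\circ c(\beta)\simeq\id$ and $e\circ c(\alpha)\simeq f$. Now
restrict to a finite cube that contains the support of $H$ and the two faces.
This does not change $|\iota|$ or $|\kappa|$, and (2) follows.

If $f$ is an equivalence, then $\alpha$ is a quasi-isomorphism as well, so
$\Sigma^rF$ and $\Sigma^sG$ are stably equivalent. Together with (1) this proves
the last sentence of the theorem.

(3) Write $\D=\Cube(\A)$ and $\M=\M(\A)$. Let $w\D^{[n]}\subset\D^{[n]}$ be the
subcategory whose morphisms are the objectwise quasi-isomorphisms. By
\cite[Theorem 3.8]{MG}, the localization of $\D$ is the $\infty$-category
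associated with the simplicial space $[n]\mapsto B(w\D^{[n]})$. So it is enough
to show that
$$B(w\D^{[n]})\longrightarrow(\M^{[n]})^{\simeq}$$
is an equivalence for each $n$, where the target is the underlying
$\infty$-groupoid. Let $\Phi$ be the fiber of $w\D^{[n]}\to(\M^{[n]})^\simeq$
over an object $Z$. It is the $\infty$-category of objects $X\in\D^{[n]}$
equipped with an equivalence $cX\to Z$. An $\infty$-category over an
$\infty$-groupoid is the colimit of its fibers, and $B$ preserves colimits. So
the homotopy fiber of the displayed map is $B\Phi$.

Lifting $0\to Z$ shows that $\Phi$ is not empty. Let $Q$ be a finite poset, put
$P=Q\times[n]$, and let $Z_Q\in\M^P$ be the diagram that is constant in $Q$ with
value $Z$. A functor $Q\to\Phi$ is an object $X\in\D^P$ with an equivalence
$c^PX\to Z_Q$. Given two of these, $X$ and $X'$, lift the map
$c^P(X\oplus X')\to Z_Q$. The result is a third functor $Y\colon Q\to\Phi$ with
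natural transformations $X\to Y\leftarrow X'$. Thus any two functors $Q\to\Phi$
induce homotopic maps $BQ\to B\Phi$. By Lemma~\ref{lem:kan}, every map from a
sphere to $B\Phi$ is therefore homotopic to a constant map. Hence $B\Phi$ is
contractible.
\end{proof}

\subsection{Plan}
Section~\ref{sec:modules} compares presheaves with modules and treats the
functors $L$ and $\rho$. Section~\ref{sec:posets} collects what we need about
diagrams indexed by posets. In Section~\ref{sec:attach} we attach cells to cubes,
which settles the case of $\tilde c$ and finishes the proof.

We use the language of \cite{HTT}, so all colimits are homotopy colimits. Posets
are regarded as categories, and $BE$ denotes the classifying space of an
$\infty$-category $E$. For a space $K$ and an object $g$ we write $K\otimes g$
for the colimit of the constant diagram on $K$ with value $g$. Spheres are
unbased, and $S^{-1}=\varnothing$.

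\section{Modules over a semiadditive category}\label{sec:modules}

Let $\A$ be a small semiadditive $\infty$-category, and let $\Mod(\A)$ be the
stable $\infty$-category of $\A$-modules. Its colimits are computed objectwise.
The full subcategory $\Mod(\A)_{\geq0}$ of modules with connective values is
closed under colimits.

\begin{defn}
Let $\Pre(\A)$ be the $\infty$-category of functors $X$ from $\A^{\op}$ to spaces
such that $X(0)$ is contractible. Let $y\colon\A\to\Pre(\A)$ be the Yoneda
embedding, and let $\P(\A)$ be the full subcategory generated by the $y(a)$ under
finite colimits.
\end{defn}

The $\infty$-category $\Pre(\A)$ is presentable, and $y(0)$ is a zero object.
Colimits over weakly contractible index categories are computed objectwise, since
they preserve the condition at $0$. This includes filtered colimits, so the
objects of $\P(\A)$ are compact.

Let $S$ be the set of the following maps in $\P(\A)$, for $a,b\in\A$:
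$$y(a)\sqcup y(b)\longrightarrow y(a\oplus b)\qquad\text{and}\qquad
y\left[\begin{matrix}1&1\\0&1\end{matrix}\right]\colon
y(a\oplus a)\longrightarrow y(a\oplus a).$$

\begin{lem}\label{lem:local}
The functor $\Omega^\infty\colon\Mod(\A)_{\geq0}\to\Pre(\A)$ is fully faithful,
and its essential image consists of the $S$-local objects. It has a left adjoint
$L$, and $L\circ y\simeq h$.
\end{lem}

\begin{proof}
A presheaf $X$ is local for the maps of the first kind exactly when it preserves
finite products. Since $\A$ is semiadditive, the forgetful functor from product
preserving presheaves of $E_\infty$-monoids to product preserving presheaves of
spaces is an equivalence \cite[Corollary 2.5]{GGN}. For such an $X$, the map of
the second kind induces the shear map of the monoid $X(a)$. This is an
equivalence exactly when $X(a)$ is group-like, and group-like $E_\infty$-monoids
are the same as connective spectra. So the first claim holds, and $L$ is
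localization at $S$. Group completion preserves finite products, and therefore
$L$ is given by objectwise group completion on product preserving presheaves. In
particular $Ly\simeq h$.
\end{proof}

It follows that $h$ preserves finite sums, that
$\Map(h(a),X)\simeq\Omega^\infty X(a)$ for every module $X$, and that $L$
restricts to a functor $\P(\A)\to\M(\A)$.

\begin{ex}\label{ex:one}
Suppose that every object of $\A$ is a finite sum of copies of one object $a$.
Then $h(a)$ is a compact generator of $\Mod(\A)$. By \cite[Theorem 7.1.2.1]{HA},
evaluation at $a$ identifies $\Mod(\A)$ with the modules over the endomorphism
ring spectrum of $h(a)$, whose underlying spectrum is $\Map_\A(a,a)^{\gp}$.

For $\A=\B_\Gamma$ and $a=\Gamma$, the space $\Map(a,a)$ is the groupoid of
finite sets over $\Gamma$. By the Barratt--Priddy--Quillen theorem \cite{Se} the
ring spectrum is $\mathbb S[\Gamma]$.

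For $\A=\B$ we get the sphere spectrum, and $h(A)$ corresponds to the $K$-theory
spectrum of the category of finite sets over $A$. The total cofiber of the
resulting cube of spectra is the realization of \cite{LLS1,LLS2}. Here we view
$\B$ as an $\infty$-category through its Duskin nerve, so that functors from a
poset to $\B$ are precisely the strictly unitary lax $2$-functors of \cite{LLS1}.
The cellular chain complex of $|F|$ is the totalization of $F$, and the same
holds for natural transformations \cite{LLS1}. By Whitehead's theorem, the
quasi-isomorphisms are thus the natural transformations whose totalizations are
chain homotopy equivalences. This justifies Addendum~\ref{add}.
\end{ex}

The approximation property can be checked one cell at a time. If $\G$ is a set of
objects in an $\infty$-category with finite colimits, a \emph{$\G$-cell
attachment} is a pushout of one of the maps $S^j\otimes g\to g$, with $g\in\G$
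and $j\geq-1$.

\begin{lem}\label{lem:cells}
Let $\C$ be an $\infty$-category with finite colimits which is generated under
finite colimits by $\G$. Then every map in $\C$ is equivalent to a finite
composite of $\G$-cell attachments. Consequently, $T\colon\D\to\C$ has the
approximation property as soon as every $\G$-cell attachment $TX\to Z$ has a
lift.
\end{lem}

\begin{proof}
This is the usual mapping cylinder argument. Call a map \emph{cellular} if it is
such a composite, and call an object cellular if the map to it from the initial
object is. Cellular maps are closed under composition and pushout.

The fold map of a cellular object is cellular, by induction on the number of
cells. Indeed, if $X\to X'$ is a pushout of $S^j\otimes g\to g$, then the fold
map of $X'$ is the composite
$$X'\sqcup X'\longrightarrow X'\sqcup_XX'\longrightarrow X'.$$
The first map is a pushout of the fold map of $X$, and the second is a pushout of
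$S^{j+1}\otimes g\to g$.

Any map $X\to Z$ between cellular objects is the composite
$X\to X\sqcup Z\to Z$ of a pushout of $\varnothing\to Z$ and a pushout of the
fold map of $X$, so it is cellular. It follows that cellular objects are closed
under pushouts. They include the initial object and the objects of $\G$. Hence
all objects, and so all maps, are cellular. The last claim follows by lifting the
attachments in turn.
\end{proof}

\begin{prop}\label{prop:L}
The functor $L\colon\P(\A)\to\M(\A)$ has the approximation property.
\end{prop}

\begin{proof}
We use a form of the small object argument. Call a map of presheaves an
$L$-equivalence if $L$ inverts it. Fix $X\in\P(\A)$, and let $J$ be the full
subcategory of $\P(\A)_{X/}$ on the $L$-equivalences $X\to X'$. It is closed
under finite colimits in $\P(\A)_{X/}$, so it is filtered. Let $X_\infty$ be the
colimit of the $X'$ in $\Pre(\A)$. Then $X\to X_\infty$ is an $L$-equivalence.

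Let $U\to V$ be an $L$-equivalence in $\P(\A)$. Every map $U\to X_\infty$ extends
over $V$ up to homotopy: by compactness it factors through some $X'\in J$, and
$X'\sqcup_UV$ also lies in $J$. The same applies to the $L$-equivalences
$$(S^j\otimes V)\sqcup_{S^j\otimes U}U\longrightarrow V,\qquad j\geq-1.$$
This says that every map from $S^j$ to a homotopy fiber of
$\Map(V,X_\infty)\to\Map(U,X_\infty)$ extends over the disc, so these fibers are
contractible. In particular $X_\infty$ is $S$-local, and therefore
$X_\infty\simeq\Omega^\infty LX$.

Now consider a cell attached along $x\colon S^j\otimes h(a)\to LX$. The adjoint
$S^j\otimes y(a)\to X_\infty$ factors through some $X'\in J$. Since $L$ preserves
colimits, the composite
$$X\longrightarrow X'\longrightarrow X'\sqcup_{S^j\otimes y(a)}y(a)$$
is a lift of the cell attachment. Lemma~\ref{lem:cells} completes the proof.
\end{proof}

Let $P$ be a finite poset. For $p\in P$ and an object $a$ of a pointed
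$\infty$-category, let $p_!a$ be the $P$-diagram with value $a$ at those $q$ that
receive an arrow from $p$, and with value $0$ elsewhere. It corepresents the
functor $D\mapsto\Map(a,D(p))$. Define
$$\rho\colon\Mod(\A^P)\longrightarrow\Mod(\A)^P,\qquad
\rho(X)(p)(a)=X(p_!a).$$
This functor preserves colimits. For $D\in\A^P$ we have natural equivalences
$$\rho(hD)(p)(a)=\Map(p_!a,D)^{\gp}\simeq\Map(a,D(p))^{\gp},$$
so $\rho(hD)\simeq h\circ D$. Thus $\rho$ maps $\M(\A^P)$ to $\M(\A)^P$.

\begin{prop}\label{prop:rho}
The functor $\rho\colon\M(\A^P)\to\M(\A)^P$ has the approximation property.
\end{prop}

\begin{proof}
We first check that the objects $p_!h(a)$ generate $\M(\A)^P$ under finite
colimits. List the elements of $P$ as $p_1,\dots,p_m$, so that there is no arrow
$p_i\to p_k$ with $i>k$. Given a diagram $Z$, put $Z_0=0$ and define $Z_i\to Z$
by letting $Z_i$ be the pushout of
$$Z_{i-1}\longleftarrow(p_i)_!Z_{i-1}(p_i)\longrightarrow(p_i)_!Z(p_i).$$
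Then $Z_i\to Z$ is an equivalence at $p_1,\dots,p_i$, so $Z_m\simeq Z$. The claim
follows, because each $p_!$ preserves finite colimits.

We have $p_!h(a)\simeq\rho h(p_!a)$. For every $X$ the map
$$\rho\colon\Map\bigl(h(p_!a),X\bigr)\longrightarrow
\Map\bigl(p_!h(a),\rho X\bigr)$$
is an equivalence, since evaluation at the identity identifies both sides with
$\Omega^\infty X(p_!a)$. Hence every attaching map $S^j\otimes p_!h(a)\to\rho X$
comes from a map $S^j\otimes h(p_!a)\to X$. Attaching a cell along the latter
gives a lift, and Lemma~\ref{lem:cells} applies.
\end{proof}

\section{Diagrams indexed by posets}\label{sec:posets}

We record three standard facts. They allow us to build coherent diagrams, and to
compute their colimits, without writing down any coherence data.

\begin{lem}\label{lem:zero}
Let $T$ be a subposet of a poset $J$, and let $\C$ be a pointed
$\infty$-category. Suppose that no arrow of $J$ leaves $T$, or that no arrow of
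$J$ enters $T$. Then restriction is an equivalence from functors $J\to\C$ that
vanish outside $T$ to functors $T\to\C$. If no arrow leaves $T$, then such a
functor is a left Kan extension from $T$, and its colimits over $T$ and over $J$
agree.
\end{lem}

\begin{proof}
If no arrow leaves $T$, the formula for a left Kan extension at an element
outside $T$ is an empty colimit. So the left Kan extensions are exactly the
functors that vanish outside $T$, and \cite[Proposition 4.3.2.15]{HTT} applies.
The other case is dual.
\end{proof}

Identify the vertices of a cube with the subsets of a finite set $V\subset\N$.
By Lemma~\ref{lem:zero}, cubes that vanish at $\varnothing$ are the same as
objects $F\in\Cube(\A)$ supported on subsets of $V$. Moreover $c(F)$ is the
colimit over the non-empty subsets of $V$. So it lies in $\M(\A)$, and the total
cofiber of $h\circ F$ is the cofiber of $c(F)\to0$, which is $\Sigma c(F)$.

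\begin{defn}
Let $T_0\xleftarrow{\pi_0}R\xrightarrow{\pi_1}T_1$ be maps of posets. Their
\emph{double mapping cylinder} is the poset $T=T_0\sqcup R\sqcup T_1$ whose
arrows are those of the three parts, together with an arrow $z\to t$ for
$z\in R$ and $t\in T_i$ whenever there is an arrow $\pi_i(z)\to t$.
\end{defn}

\begin{lem}\label{lem:cyl}
Let $G_R\colon R\to\C$ and $G_i\colon T_i\to\C$ be functors, and let
$G_R\to G_i\pi_i$ be natural transformations, for $i=0,1$. Then there is a
functor $G\colon T\to\C$ that restricts to these data. If $\C$ is cocomplete,
the colimit of any such $G$ is the pushout of
$$\colim G_0\longleftarrow\colim G_R\longrightarrow\colim G_1 .$$
\end{lem}

\begin{proof}
The nerve of $T$ is the union of the nerves of $R\sqcup T_0$ and $R\sqcup T_1$
along the nerve of $R$. The projection $R\sqcup T_i\to[1]$ is the cocartesian
fibration associated with $\pi_i$. So the map
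$(R\times[1])\sqcup_{R\times\{1\}}T_i\to R\sqcup T_i$ of simplicial sets is a
categorical equivalence, by the dual of \cite[Proposition 3.2.2.7]{HTT}. This
gives $G$.

For the second claim, $T$ is a cocartesian fibration over the poset
$\bullet\leftarrow\bullet\to\bullet$. Left Kan extension along a cocartesian
fibration is given by the colimits over the fibers.
\end{proof}

\begin{lem}\label{lem:kan}
Let $E$ be a small $\infty$-category and let $x\colon S^j\to BE$ be a map. Then
there are a finite poset $Q$, a functor $\xi\colon Q\to E$ and an equivalence
$BQ\simeq S^j$ under which $B\xi$ is homotopic to $x$.
\end{lem}

\begin{proof}
By Kan's simplicial approximation theorem \cite{Kan}, $x$ is represented by a map
of simplicial sets $\sd^k\partial\Delta^{j+1}\to E$ for some $k\geq1$. The source
is the nerve of a finite poset.
\end{proof}

\section{Attaching a cell to a cube}\label{sec:attach}

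For $F\in\Cube(\A)$ put
$$\tilde c(F)=\colim_{\I}\,y\circ F\ \in\Pre(\A).$$
Since $y(0)$ is a zero object, Lemma~\ref{lem:zero} shows that $\tilde c(F)$ lies
in $\P(\A)$. We have $L\tilde c\simeq c$ by Lemma~\ref{lem:local}. As $\rho$
preserves colimits and $\rho(hD)\simeq h\circ D$, this gives the factorization
\eqref{eq:chain}. The following is the one remaining step.

\begin{prop}\label{prop:attach}
The functor $\tilde c\colon\Cube(\A)\to\P(\A)$ has the approximation property.
The lifts $F\to H$ can be chosen so that for each $u\in\I$ either
$F(u)\to H(u)$ is an equivalence or $F(u)\simeq0$.
\end{prop}

Maps of the stated form are closed under composition. So by
Lemma~\ref{lem:cells} it is enough to lift one cell attachment. For the rest of
the section we fix $F\in\Cube(\A)$, an object $a\in\A$ and an attaching map
$$x\colon S^j\otimes y(a)\longrightarrow\tilde c(F).$$
The idea is to triangulate the sphere so finely that $x$ becomes combinatorial,
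and to give every vertex of the triangulation a coordinate direction of its own.
Finite subdivisions are used in a similar spirit, to represent stable homotopy
classes by categorical data, in Thomason's work \cite{Th}.

\subsection{A combinatorial model for the attaching map}
The poset $\I$ is cofiltered, and hence weakly contractible. So the colimit
$\tilde c(F)$ is computed objectwise:
$$\tilde c(F)(a)\simeq\colim_{u\in\I}\,\Map_\A(a,F(u))\simeq BE,
\qquad E=\I\times_\A\A_{a/}.$$
The objects of $E$ are pairs $(u,\,a\to F(u))$, and the projection $E\to\I$ is
the left fibration classified by $\Map_\A(a,F(-))$. By adjunction $x$ is a map
$S^j\to BE$. Use Lemma~\ref{lem:kan} to represent it by a functor
$\xi\colon Q\to E$, and let $g\colon Q\to\I$ be the composite of $\xi$ with the
projection. An arrow $q\to q'$ in $Q$ gives an inclusion $g(q)\supseteq g(q')$.

\subsection{The new coordinates}
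Choose a non-empty finite set $W\subset\N$ with at least as many elements as $Q$.
We require it to be disjoint from every $g(q)$ and from every $u$ with
$F(u)\not\simeq0$. Identify the underlying set of $Q$ with a subset of $W$, and
consider three subposets of $\I$:
\begin{align*}
T_0&=\{\sigma\in\I:\sigma\subseteq W\},\\
T_1&=\{u\in\I:u\cap W=\varnothing\},\\
R&=\{\sigma\cup u:\ \sigma\text{ is a non-empty chain in }Q,\ u\in\I,
\text{ and }u\subseteq g(q)\text{ for all }q\in\sigma\}.
\end{align*}
They are disjoint, and $T_0$ and $R$ are finite. Their union $T$ is closed under
passage to non-empty subsets, so no arrow of $\I$ leaves $T$. The same is true of
$T_1$. Define $\pi_0(\sigma\cup u)=\sigma$ and $\pi_1(\sigma\cup u)=u$. A subset
of $\sigma\cup u$ lies in $T_0$ exactly when it is contained in $\sigma$, and in
$T_1$ exactly when it is contained in $u$. Hence $T$ is the double mapping
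cylinder of
$$T_0\xleftarrow{\ \pi_0\ }R\xrightarrow{\ \pi_1\ }T_1 .$$

\begin{lem}\label{lem:sphere}
There are a functor $\zeta\colon R\to E$ over $\pi_1\colon R\to\I$ and an
equivalence $BR\simeq S^j$ under which $B\zeta$ is homotopic to $x$.
\end{lem}

\begin{proof}
Let $Q'$ be the poset of non-empty chains $\sigma=(q_0\to\dots\to q_l)$ in $Q$,
with arrows from a chain to its subchains. The first vertex map $Q'\to Q$,
$\sigma\mapsto q_0$, is a functor. It induces an equivalence of classifying
spaces, since $BQ'$ is the barycentric subdivision of $BQ$.

If $\sigma\cup u\in R$ and $\sigma'$ is a non-empty subchain of $\sigma$, then
$\sigma'\cup u\in R$. It follows that $\sigma\cup u\mapsto\sigma$ is a
cocartesian fibration $R\to Q'$. Its fiber over $\sigma$ is the poset of
non-empty subsets of
$$g(q_0)\cap\dots\cap g(q_l)=g(q_l),$$
which has an initial object. So $BR\to BQ'$ is an equivalence. Let
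$e\colon R\to Q$ be the composite functor, and identify $BR$ with
$BQ\simeq S^j$ by means of $Be$.

Since $g(q_0)\supseteq u$, there is a natural transformation $ge\to\pi_1$ of
functors $R\to\I$. The projection $E\to\I$ is a left fibration, so this lifts to
a natural transformation $\xi e\to\zeta$, where $\zeta$ lies over $\pi_1$. Then
$B\zeta\simeq B\xi\circ Be$, as required.
\end{proof}

\subsection{The enlarged cube and its colimit}
A functor $R\to E$ over $\pi_1$ is the same as a natural transformation from the
constant functor $a$ to $F\pi_1$. Let $\theta$ be the one given by $\zeta$. We
apply Lemma~\ref{lem:cyl} to the constant functors $a$ on $R$ and on $T_0$ and to
the restriction of $F$ to $T_1$, with the identity and $\theta$ as the two
natural transformations. This gives a functor $T\to\A$, which we extend by zero
to $\I$. The result $H$ has the values
$$H(v)=\begin{cases}
F(v)&\text{if }v\in T_1,\\
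a&\text{if }v\in T_0\cup R,\\
0&\text{otherwise,}
\end{cases}$$
so it lies in $\Cube(\A)$.

The functor $F$ vanishes outside $T_1$. By Lemma~\ref{lem:zero} it is the left
Kan extension of $H|_{T_1}$, so there is a map $F\to H$ that is an equivalence on
$T_1$. It has the form required in Proposition~\ref{prop:attach}.

By Lemma~\ref{lem:zero} again, $\tilde c(H)$ is the colimit of $yH$ over $T$, and
$\tilde c(F)$ is its colimit over $T_1$. Lemma~\ref{lem:cyl} now shows that
$\tilde c(H)$ is, as an object under $\tilde c(F)$, the pushout of
$$BT_0\otimes y(a)\longleftarrow BR\otimes y(a)\longrightarrow\tilde c(F).$$
The right hand map is induced by $\theta$, so its adjoint is
$B\zeta\colon BR\to BE$. By Lemma~\ref{lem:sphere} this is the given map $x$.
The poset $T_0$ has the initial object $W$, so $BT_0$ is contractible and the
left hand map is $S^j\otimes y(a)\to y(a)$. Hence $\tilde c(F)\to\tilde c(H)$ is
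the attachment of a cell along $x$, and $F\to H$ is a lift of it.

This proves Proposition~\ref{prop:attach}, and with it Theorem~\ref{thm:main}.
\qed

\end{document}
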